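\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\K}{\mathbb K}
\newcommand{\Rab}{\R_{\mathrm{ab}}}
\newcommand{\Rae}{\R_{\mathrm{an},\exp}}
\newcommand{\RS}{\R\langle S\rangle}
\newcommand{\cR}{\mathcal R}
\newcommand{\cL}{\mathcal L}
\newcommand{\cG}{\mathcal G}
\newcommand{\cD}{\mathcal D}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fm}{\mathfrak m}
\newcommand{\HC}[1]{\overline{#1}^{HC}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

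\begin{document}

\title[Tameness of holomorphic closure]{Tameness of holomorphic closure in sets defined by exponential and abelian functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Adamus and Randriambololona proved that the holomorphic closure dimension induces a semialgebraic filtration of every semialgebraic set $S\subset\C^n$. The corresponding statement for subanalytic sets is false. We extend their theorem to all sets $S$ definable from the unrestricted real exponential and from restricted trigonometric and abelian functions. For such $S$ the filtration is definable from $S$ and the field operations alone, and so are the number, dimensions and multiplicities of the branches of the holomorphic closure. It follows that $S$ has a compatible stratification into CR manifolds, and that a function definable in the real exponential field has a definable locus of analyticity.
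\end{abstract}

\maketitle

\section{Introduction}

Let $S\subset\C^n$ and $\xi\in\overline S$. The \emph{holomorphic closure} $\HC{S_\xi}$ is the smallest complex-analytic germ at $\xi$ that contains $S_\xi$. Write $\dim_{HC}S_\xi$ for its dimension, and put
\[
\mathcal S^d(S)=\{\xi\in S:\dim_{HC}S_\xi\ge d\}.
\]
The definition quantifies over all convergent power series, so the sets $\mathcal S^d(S)$ need not inherit the finiteness properties of $S$. This paper is about when they do.

Adamus and Shafikov \cite{AS} showed that the holomorphic closure dimension of an irreducible real-analytic set is constant off an analytic subset of smaller dimension. Using a construction of Paw{\l}ucki \cite{P}, they also gave a real-analytic manifold in $\C^5$ for which $\mathcal S^4$ is not subanalytic. Adamus and Randriambololona \cite{AR} then proved that, for semialgebraic $S$, the holomorphic closures are Nash germs and the $\mathcal S^d(S)$ are semialgebraic. These results have been applied to CR continuation of arc-analytic maps \cite{A,AS2}. As far as we know, tameness of the whole filtration has not been established in any o-minimal structure larger than the real field.

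We establish it in a structure containing the classical transcendental functions. Call a real-valued function on $[-1,1]^m$ \emph{basic} if it has the form $f\circ h$, where $h:\R^m\to G$ is a continuous homomorphism to a commutative complex algebraic group and $f$ is a rational function on $G$, regular on $h([-1,1]^m)$. Let $\Rab$ be the expansion of the real field by all basic functions and by $\exp:\R\to\R$. It defines all sets of the real exponential field $\R_{\exp}$, the restricted sine, and the restrictions of elliptic and abelian functions to compact boxes free of poles. Its definable sets need not be subanalytic.

The proof in \cite{AR} rests on the constancy of $\dim_{HC}$ along a connected semialgebraic analytic manifold. This fails in $\Rab$: the surface
\[
\zeta_2=|\zeta_1|^2,\qquad \zeta_3=\zeta_2e^{\bar\zeta_1},\qquad|\zeta_1|<1,
\]
has holomorphic closure dimension $3$ at the origin and $2$ elsewhere \cite[Ex.\,6.1]{AS}. To control such jumps, we first identify the germs that take the place of Nash germs.

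\begin{proposition}\label{prop:closure}
Let $S\subset\C^n$ be definable in $\Rab$, and let $\xi\in\overline S$. Every irreducible component of $\HC{S_\xi}$ is the image, under a finite projection to $\C^n$, of an irreducible component of a germ $V\cap P$. Here $V$ is an algebraic subset of $\C^n\times A$, for a commutative algebraic group $A$, and $P$ is a germ of a coset of an analytic subgroup. In particular, $\HC{S_\xi}$ has a representative definable in $\Rab$.
\end{proposition}

Let $\RS=(\R,+,\cdot,S)$ be the structure generated by $S\subset\R^{2n}$. Definability always allows real parameters. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $S\subset\C^n$ be definable in $\Rab$. Then each $\mathcal S^d(S)$ is closed in $S$ and definable in $\RS$. More precisely, $\overline S$ has a finite partition into $\RS$-definable sets $\Sigma$ such that:
\begin{itemize}
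\item[(i)] The number of irreducible components of $\HC{S_\xi}$, their dimensions and their multiplicities do not depend on $\xi\in\Sigma$.
\item[(ii)] If $\xi\in\Sigma$ and $X$ represents $\HC{S_\xi}$, then $X_\eta=\HC{S_\eta}$ for all $\eta\in\Sigma$ near $\xi$.
\end{itemize}
\end{theorem}

For semialgebraic $S$, the first assertion is the theorem of \cite{AR}. Since the conclusion refers only to $\RS$, tameness holds in every structure between the real field and $\Rab$. Examples are $\R_{\exp}$, the real field with any family of power functions, and the real field with restricted exponential and sine. Property (ii) is a holomorphic counterpart of semicoherence, for which see \cite{BM}.

\begin{remark}
One cannot replace $\Rab$ by $\R_{\mathrm{an}}$, because of \cite[Ex.\,6.3]{AS}. Nor does the theorem hold uniformly in definable families, even in $\R_{\exp}$ (Example~\ref{ex:family}).
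\end{remark}

We give two applications.

\begin{corollary}\label{cor:analytic}
If $S\subset\R^n$ is definable in $\Rab$, then the set of points at which $S$ is a real-analytic submanifold of a given dimension is definable in $\RS$. In particular, the set of points at which an $\R_{\exp}$-definable function is analytic is definable in $\R_{\exp}$.
\end{corollary}

In subanalytic geometry this is a theorem of Tamm \cite{T}. It was extended, with parameters, by van den Dries and Miller \cite{DM2}, Kaiser and Opris \cite{KO}, and Opris \cite{O1,O2}. Those proofs show that a finite order of differentiability implies analyticity, which is false in $\R_{\exp}$.

The second application extends the CR stratification theorem of \cite{AR}.

\begin{theorem}\label{thm:CR}
Every $\Rab$-definable $S\subset\C^n$ has a finite partition $\{S_j\}$ into connected real-analytic CR manifolds, definable in $\RS$, such that:
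\begin{itemize}
\item[(i)] Each $S_j$ lies in one of the sets $\Sigma$ of Theorem~\ref{thm:main}, hence in some $\mathcal S^d(S)\setminus\mathcal S^{d+1}(S)$.
\item[(ii)] If $j\ne k$ and $S_j$ meets $\overline{S_k}$, then $S_j\subset\overline{S_k}$ and $\dim S_j<\dim S_k$. Moreover, $\dim_{HC}(S_k)_\xi$ is independent of $\xi\in S_j$ and is at least $\dim_{HC}(S_j)_\xi$.
\end{itemize}
\end{theorem}

Section~\ref{sec:prelim} collects the tools. In Section~\ref{sec:lifts} we lift pieces of $S$ to commutative algebraic groups, generalizing the embedding $\zeta\mapsto(\zeta,\bar\zeta)$ of \cite{AS,AR}. Section~\ref{sec:closure} shows that the holomorphic closure at each point is computed in a quotient of the group. The argument adapts the method of Ax \cite{Ax} to varieties that are algebraic only in the group direction. There may be infinitely many quotients, and in Section~\ref{sec:strat} we prove that finitely many suffice. The applications occupy Section~\ref{sec:appl}.

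\section{Preliminaries}\label{sec:prelim}

We use \cite{Chi,GR} for complex-analytic sets. A \emph{branch} is an irreducible component of a germ. A real submanifold $M\subset\C^n$ is a \emph{CR manifold} if $T_xM\cap iT_xM$ has constant dimension. Complex algebraic varieties are also regarded as semialgebraic sets.

\subsection{Definable sets}
See \cite{D} for cell decomposition, definable choice, triangulation and Hardt triviality in o-minimal expansions of the real field. We need three further facts.

\begin{enumerate}
\item \cite{DM1}. The structure $\Rae$ is o-minimal and has analytic cell decomposition. In particular, its reduct $\Rab$ is o-minimal.
\item \cite{G}. Expand the real field by the restrictions to the cubes $[-1,1]^m$ of functions analytic near these cubes. If the functions form algebras that contain the polynomials and are closed under partial differentiation, then the expansion is model complete.
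\item \cite[Thm.\,B]{DS}. If a polynomially bounded o-minimal expansion of the real field is model complete and defines $\exp|_{[0,1]}$, then its expansion by $\exp$ is model complete.
\end{enumerate}

Basic functions form algebras, as one sees by taking products of groups. They are closed under differentiation, because partial derivatives on $\R^m$ correspond to invariant vector fields on $G$. They generate a reduct of the polynomially bounded structure $\R_{\mathrm{an}}$. So $\Rab$ is model complete.

Take an existential formula and introduce a new variable for each subterm. Split into cases according to whether each argument of a basic function lies in $(-1,1)$, equals $\pm1$, or lies outside $[-1,1]$. This shows that every $\Rab$-definable set is a finite union of coordinate projections of sets
\begin{equation}\label{eq:Q}
Q=\{y\in U:F_1(y)=\dots=F_s(y)=0\},\qquad F_j=f_j\circ h.
\end{equation}
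Here $U\subset\R^m$ is open, $h:\R^m\to G$ is a single homomorphism as above, the $f_j$ are rational functions regular on $h(U)$, and the $F_j$ are real-valued. Adding a factor $\C^m$ to $G$, we may assume that the coordinates of $\R^m$ also have the form $f\circ h$.

\subsection{Commutative algebraic groups}
From now on, \emph{groups} and \emph{subgroups} are connected, commutative and complex algebraic. They are written additively, and their Lie algebras are denoted by the corresponding Gothic letters. Every tangent space is identified with the Lie algebra by translation. We write $\widehat A$ for a smooth projective compactification of a group $A$. By Chevalley's structure theorem, there is an exact sequence
\begin{equation}\label{eq:chev}
0\to\C^a\times(\C^*)^b\to A\to A_0\to0,
\end{equation}
where $A_0$ is an abelian variety and $A\to A_0$ has Zariski-local sections.

For a complex subspace $\fk\subset\fa$, let $H(\fk)$ be the largest subgroup whose Lie algebra lies in $\fk$. If $H=H(\fk)$, then $H(\fk/\fh)=0$ in $A/H$.

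\begin{lemma}\label{lem:group}
\begin{itemize}
\item[(i)] An irreducible locally closed subvariety $F\subset A$ whose smooth locus is tangent to $\fk$ lies in a coset of $H(\fk)$.
\item[(ii)] Suppose $H(\fk)=0$. Let $\gamma:(\C,0)\to\widehat A$ be holomorphic, with $\gamma(t)\in A$ for $t\neq0$. If all coefficients of the polar part of the $\fa$-valued function $\gamma'$ lie in $\fk$, then $\gamma(0)\in A$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) We may assume that $F$ is smooth and contains $0$. For large $r$, the alternating sum map $F^{2r}\to A$ has as its image a subgroup containing $F$. Its differential takes values in $\fk$. By generic smoothness, the Lie algebra of this subgroup lies in $\fk$.

(ii) The image $\gamma_0$ of $\gamma$ in $A_0$ is holomorphic at $0$. With a local algebraic section $s$, write $\gamma=s\circ\gamma_0+(u,v)$, where $(u,v)$ takes values in $\C^a\times(\C^*)^b$ and has meromorphic coordinates. The polar part of $\gamma'$ is that of $(u',v'/v)$. Its coefficients of order at most $-2$ lie in $\C^a\times0$, and its residue is $(0,\operatorname{ord}v)\in0\times\mathbb Z^b$. Each of these vectors spans the Lie algebra of a subgroup, so each is zero. Hence $u$ is holomorphic and the coordinates of $v$ are units.
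\end{proof}

\subsection{Plaques and full mappings}
Let $B$ be a group and $\fl\subset\fb$ a complex subspace. The \emph{plaque} $P_p(\fl)$ is the manifold germ at $p\in B$ parametrized by $(\fl,0)\ni t\mapsto p+\exp t$. In exponential coordinates, nearby plaques are parallel affine subspaces.

Let $\psi:D\to B$ be an analytic map from a connected real-analytic manifold. We attach to it the following objects:
\begin{itemize}
\item $V_\psi$, the Zariski closure of $\psi(D)$;
\item $\fl_\psi\subset\fb$, the complex span of all the spaces $d\psi(T_xD)$;
\item $V_\psi^\circ$, the Zariski open set of smooth points $p\in V_\psi$ at which $\dim(T_pV_\psi\cap\fl_\psi)$ takes its least value $e_\psi$.
\end{itemize}
By the identity principle, $V_\psi$ is irreducible, and every non-empty open subset of $D$ has Zariski dense image in it. By the rank theorem, $V_\psi\cap P_p(\fl_\psi)$ is smooth of dimension $e_\psi$ for $p\in V_\psi^\circ$.

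Call $\psi$ \emph{full} if $d\psi(T_xD)$ spans $T_{\psi(x)}V_\psi\cap\fl_\psi$ over $\C$ for all $x$ in a non-empty open set. It then does so on a dense open set. To verify fullness, it is enough to check the spanning property with a larger variety and a larger subspace in place of $V_\psi$ and $\fl_\psi$.

The next lemma is a geometric form of the step in Ax's argument that makes the coefficients of a linear relation constant. Compare \cite{Ax,BCFN}.

\begin{lemma}\label{lem:leaf}
Write $V=V_\psi$ and $\fl=\fl_\psi$. Let $W\subset V$ be a complex manifold germ at $b\in V_\psi^\circ$ such that $T_pV\cap\fl\subset T_pW$ for all $p\in W$. Put $\fm=T_bW+\fl$. Then $V\cap P_b(\fl)\subset W$, and
\[
T_pW=T_pV\cap\fm\qquad\text{for }p\in V\cap P_b(\fl).
\]
\end{lemma}

\begin{proof}
Define $g:W\to\fb/\fl$ by $g(p)=\log(p-b)\bmod\fl$. The kernel of $dg_p$ is $T_pV\cap\fl$, so $g$ has constant rank. Its zero fibre has dimension $e_\psi$, and therefore equals $V\cap P_b(\fl)$. Along this fibre, the image of $dg_p$ is the tangent space at $0$ to the manifold $g(W)$. Thus $T_pW+\fl=\fm$ there, and $T_pV\cap\fm=T_pW+(T_pV\cap\fl)=T_pW$.
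\end{proof}

\section{Lifts of definable sets to algebraic groups}\label{sec:lifts}

Fix an expansion $\cR$ of the real field whose definable sets are all definable in $\Rab$. A \emph{piece} is an $\cR$-definable, connected and simply connected real-analytic submanifold $C\subset\C^n$ with two properties:
\begin{itemize}
\item[(a)] Every $\xi\in\overline C$ has arbitrarily small open neighbourhoods $U$ with $C\cap U$ connected.
\item[(b)] There are a group $A$ and an $\cR$-definable analytic map $\phi:C\to A$ such that $(\mathrm{id},\phi):C\to\C^n\times A$ is full.
\end{itemize}

\begin{proposition}\label{prop:pieces}
Every $\cR$-definable set $S\subset\C^n$ contains finitely many pieces whose union is dense in $S$.
\end{proposition}

We first construct a full map without regard to $\cR$. The device of choosing a maximal non-singular system of equations is taken from \cite{W,GV}.

\begin{lemma}\label{lem:full}
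Let $f$ be an $\Rab$-definable map on an open box $I\subset\R^k$. There are a full map $\theta:D\to G$ and an analytic submersion $x:D\to I$ such that the components of $x$ and of $f\circ x$ belong to $\theta^*\C(V_\theta)$.
\end{lemma}

\begin{proof}
The graph of $f$ is a finite union of projections of sets $Q$ as in \eqref{eq:Q}. For one such $Q$, let $\mathcal B$ be the countable ring generated by the $F_j$ and all their partial derivatives. Given $y\in Q$, choose $\Phi_1,\dots,\Phi_c\in\mathcal B$ vanishing at $y$, with independent differentials at $y$, and with $c$ maximal. Near $y$ their zero set is a manifold $D$. By Cramer's rule, $TD$ is spanned near $y$ by vector fields $\delta$ that have coefficients in $\mathcal B$ and annihilate the $\Phi_i$.

If $F\in\mathcal B$ vanishes at $y$, then so does each $\delta F\in\mathcal B$, by maximality of $c$. Iterating, we see that $F|_D$ is flat at $y$, and so vanishes near $y$. Hence $D_y\subset Q$.

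There are countably many tuples $\Phi$. So $Q$ is a countable union of connected manifolds $D$, each open in the non-singular zero set of some $\Phi$. By Sard's theorem, for some $Q$ and $D$ the projection $x:D\to I$ has rank $k$ at a point. Shrink $D$ so that $x$ is a submersion, and put $\theta=h|_D$.

It remains to check fullness. Write $\Phi_i=g_i\circ h$, with $g_i$ regular on $h(U)$; then $g_i$ vanishes on $V_\theta$. For $y\in D$, a vector of $T_{\theta(y)}V_\theta\cap\fl_\theta$ has the form $dh(v)$ with $v\in\C^m$, and it is annihilated by the $dg_i$. Thus $d\Phi_i(v)=0$ for all $i$, that is, $v\in T_yD\otimes\C$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:pieces}]
Points are pieces. By cell decomposition, we may therefore assume that $S$ is, up to the order of the real coordinates, the graph of a continuous $\cR$-definable map $f$ on an open set $\Omega\subset\R^k$, $k\geq1$. Analytic cell decomposition in $\Rae$ gives finitely many connected open sets $\Omega'\subset\Omega$, with dense union, on which $f$ is analytic. Fix one of them. It suffices to find finitely many pieces in $S$ whose closures cover the graph over $\Omega'$.

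Apply Lemma~\ref{lem:full} on a box in $\Omega'$, and write $V=V_\theta$, $\fl=\fl_\theta$. We will replace $\theta$ by a map that is algebraic in the derivatives of $f$.

\emph{Step 1: the jets of $f$.} Regard $x_1,\dots,x_k$ as rational functions on $V$. Since $x$ is a submersion, there are rational vector fields $\delta_1,\dots,\delta_k$ on $V$, with values in $TV\cap\fl$, for which $(\delta_jx_i)$ is the identity matrix. Suppose that $F\in\C(V)$ and $F\circ\theta=g\circ x$. By fullness, $\delta_j(\theta(y))$ is generically a complex combination of vectors in $d\theta(T_yD)$. Hence $(\delta_jF)\circ\theta=(\partial_jg)\circ x$.

The field generated over $\C$ by the $x_i$ and all the $\partial^\alpha f$ therefore embeds in $\C(V)$, and so it is finitely generated. Choose $r$ so that it is generated by the components of
\[
J=\bigl(x,(\partial^\alpha f)_{|\alpha|\le r}\bigr):\Omega'\to\C^N.
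\]
Let $V_0$ be the Zariski closure of $J(\Omega')$. Then $\partial_jJ=R_j(J)$ for rational vector fields $R_j$ on $V_0$, and $J\circ x=\rho\circ\theta$ for a dominant rational map $\rho:V\dashrightarrow V_0$. Let $\cD_w$ be the complex span of $R_1(w),\dots,R_k(w)$. By fullness and Zariski density,
\begin{equation}\label{eq:incl}
d\rho(T_pV\cap\fl)\subset\cD_{\rho(p)}
\end{equation}
on a non-empty Zariski open subset of $V$.

\emph{Step 2: passing to a quotient.} Shrink this open set so that it lies in $V_\theta^\circ$ and $\rho$ maps it submersively to smooth points of $V_0$ at which the $R_j$ are regular. Choose a point $b=\theta(y)$ in it. The holomorphic extension of $J$ near $x(y)$ parametrizes a $k$-dimensional manifold $Y_0\subset V_0$ with tangent spaces $\cD_w$. By \eqref{eq:incl}, Lemma~\ref{lem:leaf} applies to $W=\rho^{-1}(Y_0)$. We obtain a subspace $\fm$ such that
\begin{equation}\label{eq:m}
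T_pV\cap\fm=(d\rho_p)^{-1}(\cD_{\rho(p)})
\end{equation}
for $p=\theta(y')$ with $y'$ near $y$. This is a constructible condition on $p$, so it holds on a non-empty Zariski open set $V'\subset V$, on which we may assume that $\rho$ is a submersion.

Let $H=H(\fm)$, and let $\kappa:G\to G/H$ be the quotient map. By \eqref{eq:m}, the fibres of $\rho|_{V'}$ are tangent to $\fm$. By Lemma~\ref{lem:group}(i), $\kappa$ takes finitely many values on each of them. Put
\[
A=\C^N\times G/H,\qquad\fm_1=\C^N\times\fm/\fh,
\]
and let $V_1\subset A$ be the Zariski closure of $(\rho,\kappa)(V')$. The projection $\tau:V_1\to V_0$ is generically finite. Since $\fh\subset\fm$, the differential of $(\rho,\kappa)$ generically maps $TV\cap\fm$ onto $TV_1\cap\fm_1$. Hence there is a smooth dense Zariski open set $V_0'\subset V_0$, on which the $R_j$ are regular and over which $\tau$ is a finite unramified covering, such that
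\begin{equation}\label{eq:tau}
d\tau(T_wV_1\cap\fm_1)=\cD_{\tau(w)}\qquad\text{for all }w\in\tau^{-1}(V_0').
\end{equation}

\emph{Step 3: definable lifts.} Let $\Omega''$ be the set of points of $\Omega$ near which $f$ is $C^{r+1}$, its jet $J$ takes values in $V_0'$, and $\partial_jJ=R_j(J)$ for all $j$. This set is open and $\cR$-definable, and it contains a dense subset of $\Omega'$. The map $f$ is analytic on $\Omega''$. Indeed, along the rays from any point, $J$ solves an analytic ordinary differential equation that depends analytically on the ray.

Let $S''$ be the graph of $f$ over $\Omega''$. Triangulate $\overline{S''}$ in $\cR$, compatibly with $S''$. The open $k$-simplices $C\subset S''$ are open in $S''$ and have dense union. They are simply connected and satisfy (a), by convexity of simplices.

On each such $C$, lift $J$ through the covering $\tau$ to an analytic map $\phi:C\to V_1$. Its graph is a connected component of an $\cR$-definable set, so $\phi$ is $\cR$-definable. By \eqref{eq:tau}, its partial derivatives span $TV_1\cap\fm_1$, so $\phi$ is full. Finally, the inclusion $C\subset\C^n$ is a linear function of $J$. Hence $(\mathrm{id},\phi)$ is the composite of $\phi$ with a closed embedding of groups $A\to\C^n\times A$, and it is full too.
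\end{proof}

\section{Holomorphic closure of a definable set}\label{sec:closure}

Fix a piece $C$, with full map $\psi=(\mathrm{id},\phi):C\to B=\C^n\times A$. For a subgroup $H\subset A$, let $\psi_H:C\to B_H=\C^n\times A/H$ be the induced map. Write $V_H$, $\fl_H$, $e_H$ for the objects attached to $\psi_H$. All projections to $\C^n$ are denoted by $\pi$.

Let $\cL_H$ be the set of $\xi\in\overline C$ at which $\psi_H$ has a limit $p_H(\xi)\in B_H$. The set $\cL_H$ and the continuous map $p_H$ are $\cR$-definable.

Let $\xi\in\cL_H$ and $p=p_H(\xi)$. If $U$ is a small neighbourhood of $\xi$ with $C\cap U$ connected, then $\psi_H(C\cap U)$ lies in a single plaque of $\fl_H$, necessarily the one through $p$. By the identity principle, it lies in a branch of $V_H\cap P_p(\fl_H)$. This intersection is smooth of dimension $e_H$ at $\psi_H(x)$ for generic $x$. So the branch is unique and has dimension $e_H$. We denote it by $Y_H(\xi)$. Uniqueness gives the following, for any representative $Y$ of $Y_H(\xi)$:
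\begin{equation}\label{eq:near}
Y_H(\eta)\text{ is a branch of }Y_{p_H(\eta)}\quad\text{for all }\eta\in\cL_H\text{ near }\xi.
\end{equation}
Put
\[
\cG_H=\{\xi\in\cL_H:\ \pi|_{Y_H(\xi)}\text{ is a finite map germ}\}.
\]
For $\xi\in\cG_H$, the image $\pi(Y_H(\xi))$ is an irreducible analytic germ of dimension $e_H$ containing $C_\xi$. Consequently,
\begin{equation}\label{eq:upper}
\dim_{HC}C_\xi\le e_H,\quad\text{with equality if and only if}\quad\HC{C_\xi}=\pi(Y_H(\xi)).
\end{equation}

\begin{lemma}\label{lem:open}
The set $\cG_H$ is open in $\overline C$.
\end{lemma}

\begin{proof}
Let $\xi\in\cG_H$. Choose a representative $Y$ of $Y_H(\xi)$ that is proper, with finite fibres, over a neighbourhood of $\xi$. For $\eta\in\overline C$ near $\xi$, the cluster set of $\psi_H$ at $\eta$ is non-empty and lies in a fibre of $\pi|_Y$. It is connected by (a), so it is a point. Thus $\eta\in\cL_H$, and $\eta\in\cG_H$ by \eqref{eq:near}.
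\end{proof}

\begin{proposition}\label{prop:key}
For every $\xi\in\overline C$ there is a subgroup $H\subset A$ such that $\xi\in\cG_H$ and $\HC{C_\xi}=\pi(Y_H(\xi))$.
\end{proposition}

\begin{proof}
Write $V=V_\psi$ and $\fl=\fl_\psi$. Choose an open neighbourhood $U$ of $\xi$ and a representative $X$ of $\HC{C_\xi}$, analytic in $U$, such that $C\cap U$ is connected and contained in $X$. Let $W$ be the smallest analytic subset of $U\times\widehat A$ containing $\psi(C\cap U)$. Then
\[
W\subset X\times\widehat A,\qquad W\cap B\subset V.
\]
By the identity principle, $W$ is irreducible, and every proper analytic subset of $W$ has nowhere dense preimage in $C\cap U$.

\emph{Step 1: the tangent spaces of $W$.} Consider the maps $p\mapsto T_pW$ and $p\mapsto T_pV\cap\fl$, with values in Grassmannians of $\fb$. Both are meromorphic on all of $W$. For the first, this holds because the trivialization of $TB$ is rational on $\C^n\times\widehat A$. For the second, it holds because the map is rational on $V$ and $W$ meets $V_\psi^\circ$. Therefore an algebraic relation between them that holds on the image of a non-empty open subset of $C\cap U$ holds wherever they are defined.

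By fullness, $T_pV\cap\fl\subset T_pW$ is such a relation. Apply Lemma~\ref{lem:leaf} at a regular point $b=\psi(x_0)$ of $W$ that lies in $V_\psi^\circ$. We get $\fm\supset\fl$ with $T_pW=T_pV\cap\fm$ for $p=\psi(x)$, $x$ near $x_0$. It follows that $T_pW\subset\fm$ at every regular point of $W\cap B$, and that the generic dimension of $T_pV\cap\fm$ on $V$ is $\dim W$. By the rank theorem,
\begin{equation}\label{eq:W}
W_{\psi(x)}=V\cap P_{\psi(x)}(\fm)
\end{equation}
for all $x$ in a dense open subset of $C\cap U$.

\emph{Step 2: a quotient of $W$ is finite over $U$.} Put $\fk=\fm\cap\fa$ and $H=H(\fk)$. Let $A'=A/H$, and let $\kappa:B\to B_H$ be the quotient map. Let $W'$ be the closure of $\kappa(W\cap B)$ in $U\times\widehat{A'}$. It is the image of the closed graph of the meromorphic map $\kappa|_W$ under a proper projection, so it is an irreducible analytic set. Also $\pi(W')\subset X$.

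The tangent spaces of $W'\cap B_H$ lie in $\fm/\fh$ on a dense set of regular points, hence at all regular points. So $W'\cap B_H$ lies, near each of its points, in a plaque of $\fm/\fh$.

Suppose that $W'\not\subset B_H$. Curve selection gives a holomorphic germ $(\gamma_1,\gamma_2):(\C,0)\to W'$ with $\gamma_2(t)\in A'$ exactly when $t\neq0$. The Laurent coefficients of $(\gamma_1',\gamma_2')$ lie in $\fm/\fh$. Since $\gamma_1'$ is holomorphic, the polar coefficients of $\gamma_2'$ lie in $\fk/\fh$. This contradicts Lemma~\ref{lem:group}(ii).

Thus $W'\subset U\times A'$, and $W'$ is proper over $U$. Its fibres are algebraic by Chow's theorem, and they are tangent to $\fk/\fh$. By Lemma~\ref{lem:group}(i), they are finite. The cluster set of $\psi_H$ at $\xi$ is non-empty, connected and contained in one such fibre. So $\xi\in\cL_H$.

\emph{Step 3: identifying the closure.} Let $Y$ be a small irreducible representative of $Y_H(\xi)$. Choose $x\in C$ near $\xi$ such that \eqref{eq:W} holds and $\kappa:V\to V_H$ is a submersion of manifolds at $\psi(x)$. Since $\fh\subset\fm$, equation \eqref{eq:W} gives
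\[
W'_{\psi_H(x)}\supset V_H\cap P_{\psi_H(x)}(\fm/\fh)\supset V_H\cap P_{\psi_H(x)}(\fl_H)\supset Y_{\psi_H(x)}.
\]
So $W'$ contains a non-empty open subset of $Y$, and hence all of $Y$. It follows that $\xi\in\cG_H$ and $\pi(Y_H(\xi))\subset X_\xi$. The reverse inclusion holds by minimality of $X_\xi$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:closure}]
Take pieces $C_i\subset S$ with dense union. Analytic sets are closed, so
\begin{equation}\label{eq:union}
\HC{S_\xi}=\bigcup_{i:\ \xi\in\overline{C_i}}\HC{(C_i)_\xi}.
\end{equation}
By Proposition~\ref{prop:key}, each term is irreducible and of the required form.

In the coordinates $t\in\fl_H$, the set $V_H\cap P_p(\fl_H)$ is defined by functions $f(p+\exp t)$ with $f$ rational and regular at $p$. After rescaling $t$, their real and imaginary parts are basic, for the product of $B_H$ with its complex conjugate group. A branch is represented by the closure of a connected component of the regular locus in a small ball. So it is definable in $\Rab$, and so is its projection.
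\end{proof}

\section{Definable stratification by holomorphic closure dimension}\label{sec:strat}

\subsection{Equisingularity along plaques}
The intersections of a variety with plaques are transcendental, but they are equisingular along algebraic strata.

\begin{lemma}\label{lem:equi}
Let $V$ be an algebraic subset of a group $B=\C^n\times A$, and let $\fl\subset\fb$ be a complex subspace. Then $V$ has a finite partition into Zariski constructible sets $Z$ with the following property. Let $p\in Z$, and let $Y$ be a small representative of a branch of $V\cap P_p(\fl)$. For all $q\in Z\cap P_p(\fl)$ near $p$:
\begin{itemize}
\item[(i)] $q\in Y$, and $Y_q$ is irreducible.
\item[(ii)] $\pi$ is finite on $Y_q$ if and only if it is finite on $Y_p$.
\item[(iii)] If $\pi$ is finite on $Y_p$, then $\pi(Y)_{\pi(q)}=\pi(Y_q)$, and this germ has the same multiplicity as $\pi(Y_p)$.
\end{itemize}
\end{lemma}

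\begin{proof}
Identify $V\cap P_p(\fl)$ with the germ at $0$ of
\[
N_p=\{t\in\fl:\ |t|<1,\ p+\exp t\in V\}.
\]
Let $Y$ be a branch, of dimension $e$. Its multiplicity $\mu(Y)$ is the least local degree on $Y$ of a linear map $\fl\to\C^e$. Let $\nu(Y)$ be the least local degree on $Y$ of a map $\ell\circ\pi$, with $\ell:\C^n\to\C^e$ linear. A map germ that is not finite has degree $\infty$. Thus $\nu(Y)<\infty$ exactly when $\pi|_Y$ is finite, and in that case
\begin{equation}\label{eq:nu}
\nu(Y)=\deg(\pi|_Y)\cdot\operatorname{mult}\pi(Y).
\end{equation}
The \emph{type} of $p$ is the unordered list of the pairs $(\mu(Y),\nu(Y))$ over all branches. We take the sets $Z$ to be the level sets of the type.

\emph{Step 1: there are finitely many level sets, each definable in $\R_{\mathrm{an}}$.} The sets $N_p$ and their regular loci form $\R_{\mathrm{an}}$-definable families. The branches at $0$ are the closures of the connected components of the germ of the regular locus. By Hardt triviality, $V$ splits into finitely many definable sets, over each of which the branches are the germs of finitely many definable families. Local degrees count points in finite fibres. Hence the finite ones are uniformly bounded, and each value is specified by a first-order condition.

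\emph{Step 2: the level sets are constructible.} Let $\K\subset\C$ be a countable algebraically closed field over which $A$, $V$ and $\fl$ are defined. Choose a basis of $\fl$ over $\K$, viewed as invariant vector fields $\partial_j$. The formal germ of $N_p$ at $0$ is defined by the series
\[
\sum_\alpha(\partial^\alpha f)(p)\,t^\alpha/\alpha!,
\]
where $f$ runs over local equations of $V$ over $\K$. An automorphism $\sigma\in\operatorname{Aut}(\C/\K)$, acting on coefficients, carries these to the series for $\sigma(p)$. A prime ideal of $\C\{t\}$ stays prime in $\C[[t]]$, so the branches correspond to the minimal primes of the formal ideal. Local degrees can be computed in the completion, and $\sigma$ permutes the linear maps that define $\mu$ and $\nu$. So the level sets are invariant under $\operatorname{Aut}(\C/\K)$.

Now any invariant $\R_{\mathrm{an}}$-definable subset $E$ of a $\K$-variety $F$ is constructible. To see this, use Noetherian induction, and assume that $F$ is irreducible. The $\K$-generic points of $F$ form one orbit. Replacing $E$ by its complement if necessary, we may assume that $E$ contains none of them. Then $E$ is covered by countably many proper $\K$-subvarieties. It is also a finite union of connected analytic manifolds. By Baire's theorem and the identity principle, each of these lies in one of the subvarieties. So $E$ lies in a proper closed $\K$-subvariety, and the induction applies.

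\emph{Step 3: properties (i)--(iii).} Let $Y^1,\dots,Y^s$ be small representatives of the branches at $p$. Let $q\in P_p(\fl)$ be a nearby point of the same type. The branches at $q$ are those of the germs $Y^i_q$. We have $\operatorname{mult}_qY^i\le\operatorname{mult}_pY^i$, where the left side is $0$ if $q\notin Y^i$. The sums over $i$ agree, so $q$ lies on every $Y^i$. The numbers of branches at $p$ and $q$ also agree, which gives (i). Finiteness is an open condition, and the numbers of branches with $\nu<\infty$ agree, which gives (ii).

Suppose that $\pi$ is finite on $Y^i_p$, and choose $\ell$ realizing $\nu(Y^i_p)$. The local degrees of $\ell\circ\pi$ at the points of its fibre through $q$ add up to $\nu(Y^i_p)$. So $\nu(Y^i_q)\le\nu(Y^i_p)$, and equality forces this fibre to be $\{q\}$. Since the types agree, equality holds for all such $i$. Hence $\pi(Y^i)_{\pi(q)}=\pi(Y^i_q)$. Neither factor in \eqref{eq:nu} can increase from $p$ to $q$, so both are unchanged. This proves (iii).
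\end{proof}

We return to the piece $C$ of Section~\ref{sec:closure}. The sets $Z$ that Lemma~\ref{lem:equi} gives for $(V_H,\fl_H)$ will be called the \emph{strata} of $V_H$.

\begin{corollary}\label{cor:G}
For each subgroup $H$, the set $\cG_H$ is $\cR$-definable.
\end{corollary}

\begin{proof}
For a stratum $Z$, the set $p_H^{-1}(Z)$ is $\cR$-definable. By \eqref{eq:near} and Lemma~\ref{lem:equi}(i),(ii), membership in $\cG_H$ is locally constant on it. So $\cG_H$ is a union of connected components of these finitely many sets.
\end{proof}

\subsection{Reduction to finitely many subgroups}
In this subsection, \emph{definable} refers to $\Rae$. The auxiliary sets used here will not enter the final partition. The point of the next lemma is that one partition serves all subgroups.

\begin{lemma}\label{lem:limits}
Every definable $E\subset\overline C$ has a finite partition into connected definable analytic manifolds $M$, each with a subgroup $H_M\subset A$ such that:
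\begin{itemize}
\item[(i)] $M\subset\cL_{H_M}$, and $p_{H_M}$ is analytic on $M$.
\item[(ii)] If $\cL_H$ contains a non-empty open subset of $M$, then $H\supset H_M$.
\end{itemize}
\end{lemma}

\begin{proof}
Since $C$ is simply connected, $\phi=\exp\circ\lambda$ for a continuous $\lambda:C\to\fa$. We first check that $\lambda$ is definable. In the notation of \eqref{eq:chev}, let $K\subset\fa$ be a closed ball whose image under $\exp$ maps onto $A_0$. The map $(t,u,v)\mapsto\exp(t+(u,v))$ from $K\times\C^a\times\{v\in\C^b:|\operatorname{Im}v_j|\le4\}$ to $A$ is definable and surjective. By definable choice, $\phi=\exp\circ\lambda_0$ with $\lambda_0$ definable. The kernel of $\exp$ is discrete, so $\lambda-\lambda_0$ is constant on each cell on which $\lambda_0$ is continuous. Hence $\lambda$ is definable.

For $\xi\in\overline C$, consider the complex vector space
\[
\Pi(\xi)=\Bigl\{(\omega,c)\in\fa^*\times\C:\ \lim_{C\ni x\to\xi}\omega(\lambda(x))=c\Bigr\}.
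\]
It projects isomorphically onto a subspace $\Pi'(\xi)\subset\fa^*$. The map $\fa/\fh\to A/H$ is a covering. So, by (a), $\psi_H$ has a limit at $\xi$ exactly when $\lambda\bmod\fh$ has one. That is,
\begin{equation}\label{eq:perp}
\xi\in\cL_H\iff\fh^\perp\subset\Pi'(\xi).
\end{equation}

Partition $E$ into analytic cells $M$ on which the definable map $\Pi$ is an analytic map to a Grassmannian. By \eqref{eq:perp}, $\cL_H\cap M$ is an analytic subset of $M$ for every $H$. If it has an interior point, then it equals $M$, and $p_H$ is analytic on $M$. Again by \eqref{eq:perp}, if $M\subset\cL_{H}\cap\cL_{H'}$, then $M\subset\cL_{H''}$ for the identity component $H''$ of $H\cap H'$. Also $M\subset\cL_A$. So there is a smallest subgroup $H_M$ with $M\subset\cL_{H_M}$, and it has both properties.
\end{proof}

\begin{proposition}\label{prop:finite}
There are finitely many subgroups $H_1,\dots,H_s\subset A$ such that
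\begin{equation}\label{eq:min}
\dim_{HC}C_\xi=\min\{e_{H_j}:\ \xi\in\cG_{H_j}\}\qquad\text{for all }\xi\in\overline C.
\end{equation}
\end{proposition}

\begin{proof}
Say that $H$ \emph{computes the closure} at $\xi$ if $\xi\in\cG_H$ and $e_H=\dim_{HC}C_\xi$. We show, by induction on $\dim E$, that finitely many subgroups suffice to compute the closure at all points of a definable set $E\subset\overline C$. By \eqref{eq:upper}, the case $E=\overline C$ gives \eqref{eq:min}. Finite sets are covered by Proposition~\ref{prop:key}.

We may assume that $E$ is one of the manifolds $M$ of Lemma~\ref{lem:limits}. Put $H_0=H_M$ and $p_0=p_{H_0}$. Partition $M$ into analytic cells, each mapped by $p_0$ into one stratum of $V_{H_0}$. The cells of smaller dimension are covered by induction. The others are open in $M$, and so retain properties (i) and (ii) of Lemma~\ref{lem:limits}. Hence we may also assume that $p_0(M)$ lies in one stratum.

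\emph{Claim. If $\cG_H$ meets $M$, then $M\setminus\cG_H$ is a proper analytic subset of $M$.}

By Lemmas~\ref{lem:open} and~\ref{lem:limits}(ii), $H\supset H_0$. In particular, $M\subset\cL_H$. Let $\kappa:B_{H_0}\to B_H$ be the quotient map, and fix $\xi\in M$. The map $\kappa$ sends $V_{H_0}$ into $V_H$, and plaques of $\fl_{H_0}$ into plaques of $\fl_H$. So it sends the irreducible germ $Y_{H_0}(\xi)$ into a branch, which must be $Y_H(\xi)$. Choose small irreducible representatives $Y$ and $Y'$ of these two germs with $\kappa(Y)\subset Y'$.

For generic $x\in C$ near $\xi$, the point $\psi_H(x)$ is regular on $Y'$. Thus the preimage of the singular locus of $Y'$ is nowhere dense in $Y$, and $\kappa$ lifts to a holomorphic map $\tilde\kappa:\widetilde Y\to\widetilde Y'$ of the normalizations. The points of $\widetilde Y'$ that are not isolated in their fibre over $\C^n$ form an analytic set $\Theta'$, by the Cartan--Remmert theorem. Let $\Theta\subset Y$ be the image of $\tilde\kappa^{-1}(\Theta')$. It is analytic, since normalization is finite.

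Let $\eta\in M$ be close to $\xi$. By Lemma~\ref{lem:equi}(i), $Y$ is irreducible at $p_0(\eta)$. So exactly one point of $\widetilde Y$ lies over $p_0(\eta)$. Its image under $\tilde\kappa$ corresponds to a branch of $Y'$ at $p_H(\eta)$ that contains $\kappa(Y_{p_0(\eta)})$. This branch contains the image of $C_\eta$, so it is $Y_H(\eta)$. Consequently,
\[
\eta\notin\cG_H\iff p_0(\eta)\in\Theta.
\]
Since $p_0$ is analytic on $M$, the claim follows.

Among the subgroups $H$ for which $\cG_H$ meets $M$, choose one with $e_H$ least. For $\xi\in\cG_H\cap M$, we have $\dim_{HC}C_\xi\le e_H$ by \eqref{eq:upper}. The reverse inequality follows from Proposition~\ref{prop:key} and the choice of $H$. So $H$ computes the closure on $\cG_H\cap M$. The set $M\setminus\cG_H$ is definable by Corollary~\ref{cor:G}. By the claim and the connectedness of $M$, it has smaller dimension than $M$. This completes the induction.
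\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
Take $\cR=\RS$, and consider first a single piece $C$. Partition $\overline C$ according to the first index $j$ that attains the minimum in \eqref{eq:min}, and then according to the stratum of $V_{H_j}$ that contains $p_{H_j}(\xi)$. By Corollary~\ref{cor:G}, this is a finite $\cR$-definable partition.

On each part, $\HC{C_\xi}=\pi(Y_{H_j}(\xi))$ by \eqref{eq:upper}. This germ is irreducible, of dimension $e_{H_j}$. By \eqref{eq:near} and Lemma~\ref{lem:equi}(i),(iii), its multiplicity is locally constant along the part, and a representative at $\xi$ also represents $\HC{C_\eta}$ at the nearby points $\eta$ of the part.

Now let $C_i\subset S$ be the pieces given by Proposition~\ref{prop:pieces}, so that $\overline S=\bigcup_i\overline{C_i}$. Choose a finite partition of $\overline S$ into connected $\cR$-definable sets $\Sigma$, compatible with the partitions of all the $\overline{C_i}$. Property (ii) follows from \eqref{eq:union}.

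For (i), fix $\xi\in\Sigma$. For each $i$ with $\xi\in\overline{C_i}$, let $X^i$ be a small representative of $\HC{(C_i)_\xi}$. If $X^i_\xi\subset X^j_\xi$, then the inclusion persists at nearby points. Otherwise $X^i\cap X^j$ is nowhere dense in $X^i$ near $\xi$, so the inclusion fails at all nearby points of $\Sigma$. Thus the same indices give the distinct irreducible components of \eqref{eq:union} at all points of $\Sigma$ near $\xi$. The data in (i) are therefore locally constant on $\Sigma$, and hence constant.

In particular, each $\mathcal S^d(S)$ is a union of sets $\Sigma\cap S$, so it is $\cR$-definable. It is closed in $S$ for the same reason as in \cite{AR}: a representative of $\HC{S_\xi}$ contains $S_\eta$ for $\eta$ near $\xi$, so $\dim_{HC}$ is upper semicontinuous.
\qed

\section{Applications to CR geometry}\label{sec:appl}

To obtain analytic strata definable in $\RS$, we first prove that the analytic points can be recognized in that structure.

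\begin{proof}[Proof of Corollary~\ref{cor:analytic}]
Regard $S$ as a subset of $\C^n$, and let $\xi\in S$. We claim that $S$ is a $k$-dimensional analytic submanifold at $\xi$ if and only if it is a $k$-dimensional $C^1$ submanifold at $\xi$ and $\HC{S_\xi}$ is smooth of dimension $k$.

Necessity follows by complexification. Conversely, $\HC{S_\xi}$ is invariant under conjugation. If it is smooth of dimension $k$, then its real points form a $k$-dimensional real-analytic manifold. This manifold contains $S_\xi$, and so equals it.

The $C^1$ condition is first-order. Smoothness of $\HC{S_\xi}$ means that it has one branch, of multiplicity one. So the second condition is definable in $\RS$ by Theorem~\ref{thm:main}(i). Finally, a function is analytic at a point if and only if it is $C^1$ near that point and its graph is an analytic manifold there.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:CR}]
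We construct the strata in order of decreasing dimension. At each stage we have a closed subset $F\subset S$ that remains to be stratified, and a finite partition $\mathcal P$ of $S$, both definable in $\RS$. Initially $F=S$, and $\mathcal P$ is induced by Theorem~\ref{thm:main}.

Let $d=\dim F$. Let $F'$ be the set of points near which $F$ is a $d$-dimensional real-analytic CR manifold contained in one member of $\mathcal P$. This set is open in $F$. It is definable in $\RS$ by Corollary~\ref{cor:analytic}, applied in $\R^{2n}$. Analytic cell decomposition in $\Rae$ shows that $\dim(F\setminus F')<d$.

Declare the connected components of $F'$ to be strata. Refine $\mathcal P$ so that it is compatible with the closure of each new stratum, and with the partition of that closure given by Theorem~\ref{thm:main}. Then replace $F$ by $F\setminus F'$. The process ends after finitely many stages, and (i) holds by construction.

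The closure in $S$ of a new stratum $S_k$ lies in $F$ and misses the other components of $F'$. So any other stratum $S_j$ that meets $\overline{S_k}$ is constructed later, and has smaller dimension. By the refinement of $\mathcal P$, it lies in $\overline{S_k}$, and $\dim_{HC}(S_k)_\xi$ is constant on it. The last inequality in (ii) follows from $S_j\subset\overline{S_k}$.
\end{proof}

We close with an example showing that Theorem~\ref{thm:main} has no parametric version. It uses the power family that also obstructs the parametric form of Tamm's theorem \cite{DM2,KO}.

\begin{example}\label{ex:family}
For $a>0$, let $S_a=\{(t,t^a):t>0\}\subset\C^2$. This family is definable in $\R_{\exp}$. If $a$ is rational, then $S_a$ lies on an algebraic curve. If $a$ is irrational, then the exponents $i+aj$, for $i,j\in\N$, are distinct, so no non-zero convergent series vanishes on $(S_a)_0$. Hence $\{a:\dim_{HC}(S_a)_0=1\}$ is the set of positive rationals, which is definable in no o-minimal structure.

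The total space $S=\{(a,t,t^a):a,t>0\}\subset\C^3$ is a totally real analytic surface, with holomorphic closure dimension $2$ at each of its points. A holomorphic function vanishing on $S$ near $(a_0,0,0)$, where $a_0>0$, vanishes identically on every nearby slice with $a$ irrational, and so it is zero. The holomorphic closure dimension is therefore $3$ along the whole half-line $\{(a,0,0):a>0\}$, at rational and irrational points alike.
\end{example}

\end{document}
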